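\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bU}{\bar U}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Local decay and stability of combustion waves}
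\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Lyng, Raoofi, Texier, and Zumbrun that, for viscous detonations and deflagrations of any amplitude, an Evans function condition is equivalent to linearized stability and implies nonlinear phase-asymptotic stability with heat-kernel rates of decay. The proof uses no pointwise bounds on the Green function of the linearized operator. The Evans condition serves only to give exponential local decay for localized data. A cut-off argument reduces everything else to the constant-coefficient equations at the endstates, and the nonlinear problem is solved by contraction in a single weighted sup norm.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the two main theorems of Lyng, Raoofi, Texier, and Zumbrun \cite{LRTZ}, which reduce the stability of a viscous combustion wave to a condition on its Evans function. The original proof rests on a pointwise description of the Green function of the linearized equations. We show that it is enough to have (i) exponential decay, near the wave, of linearized solutions with localized data, and (ii) crude algebraic bounds on two constant-coefficient kernels. The first follows from Cramer's rule and one shift of a contour, the second from two integrations by parts.

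\subsection{Combustion models}
We consider the system
\begin{equation}\label{model}
u_t+f(u,z)_x=bu_{xx}+qk\phi(u)z,\qquad z_t=dz_{xx}-k\phi(u)z
\end{equation}
for $U=(u,z)\in\RR^n\times\RR^r$. The flux $f$ and the scalar ignition function $\phi$ are $C^2$, and $b,d,k,q$ are constant matrices, with $b$ and $d$ positive definite. The case $n=r=1$ is Majda's model. The general case contains the multi-species reacting Navier--Stokes equations with artificial viscosity.

A \emph{combustion wave} is a solution $\bU(x-st)$, $s>0$, such that $(\bU,\bU')\to(U_\pm,0)$ at $\pm\infty$, where $z_-=0\neq z_+$. Writing $\sigma$ for the spectrum, we work in the setting of \cite{LRTZ}:
\begin{itemize}
\item[(A1)] $\phi(u_-)>0$, and $\phi$ vanishes near $u_+$.
\item[(A2)] The eigenvalues of $f_u(U_\pm)$ are real, semisimple, and different from $s$. For some $c>0$ and all $\xi\in\RR$, $\Re\sigma(-i\xi f_u(U_\pm)-\xi^2b)\le -c\xi^2/(1+\xi^2)$.
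\item[(A3)] $\Re\sigma(\xi^2d+\phi(u_-)k)>0$ for all $\xi\in\RR$, and $\range f_z(U_+)\subset\range f_u(U_+)$.
\end{itemize}
Weak and strong detonations and deflagrations are all allowed.

\begin{rem}
For Majda's model, where $k>0$ and $f_u>0$, (A3) is automatic. For systems it spells out two facts that are used without comment in \cite[\S4.2]{LRTZ}: the reactive modes behind the wave are damped, and the slow modes ahead of it have $n+r$ independent limiting eigenvectors. The range condition holds if $f_u(U_+)$ is invertible. It also holds for Lagrangian gas dynamics, where the derivatives of the flux with respect to volume, energy, and $z$ are all multiples of one vector.
\end{rem}

\subsection{Statement of the results}
From now on $x$ is the coordinate moving with the wave. Let $L$ be the linearized operator about $\bU$, and let $D$ be its Evans function (Section \ref{s:evans}). The stability condition is
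\begin{equation}\label{D}\tag{$\mathcal D$}
\text{the only zero of $D$ in $\{\Re\lambda\ge0\}$ is $\lambda=0$, and it is simple.}
\end{equation}

\begin{defi}
The wave is $L^1\cap L^p\to L^p$ \emph{linearly orbitally stable} if for each $U_0\in L^1\cap L^p$ there is a function $\delta$ with $\|e^{tL}U_0-\delta(t)\bU'\|_{L^p}\to0$ as $t\to\infty$.
\end{defi}

The following are Theorems 1.2 and 1.5 of \cite{LRTZ}. We assume (A1)--(A3) throughout.

\begin{theo}\label{t:lin}
Let $1<p\le\infty$. A combustion wave is $L^1\cap L^p\to L^p$ linearly orbitally stable if and only if \eqref{D} holds.
\end{theo}

\begin{theo}\label{t:nonlin}
Assume \eqref{D}. There are $\eps_0,C_0>0$ such that, if $|U_0(x)|\le E_0(1+|x|)^{-3/2}$ with $E_0\le\eps_0$, then the solution $\tilde U$ of \eqref{model} with data $\bU+U_0$ is global, and there are $\delta\in C^1$ and $\delta(+\infty)\in\RR$ for which
\begin{equation}\label{rates}
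\begin{aligned}
\|\tilde U(\cdot,t)-\bU(\cdot-\delta(t))\|_{L^p}&\le C_0E_0(1+t)^{-\frac12(1-\frac1p)},\qquad 1\le p\le\infty,\\
|\dot\delta(t)|&\le C_0E_0(1+t)^{-1},\\
|\delta(t)-\delta(+\infty)|&\le C_0E_0(1+t)^{-1/2}.
\end{aligned}
\end{equation}
\end{theo}

\subsection{Comments}
The proof in \cite{LRTZ} has three stages: a scattering expansion of the resolvent kernel, saddle-point estimates converting it into Green function bounds, and space-time convolution estimates for the resulting incoming, reflected, and transmitted signals. The first two follow Zumbrun--Howard \cite{ZH} and Mascia--Zumbrun \cite{MaZ}, and the third is taken from Howard--Zumbrun \cite{HZ}. Strong detonations with physical viscosity were later treated in \cite{TZ}.

For shock waves the third stage has been simplified: see Zumbrun \cite{Z} for Lax shocks and Yang--Zumbrun \cite{YZ} for undercompressive ones. These arguments need less localization of the data. However, they take the Green function bounds as input, and they do not give convergence of the phase. We know of no earlier proof of \eqref{rates} for waves of general type and amplitude that avoids those bounds.

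The present proof uses none of the three stages. Its only outside ingredients are textbook facts about matrices, ODE, and parabolic Cauchy problems. It does not recover the Green function bounds themselves, and the pointwise estimate that it gives (Proposition \ref{p:pw}) is coarser than the one in \cite[Proposition 8.1]{LRTZ}. Neither is needed for the theorems.

\subsection{Notes on the proof}
We solve the linearized equations in three steps. We first evolve the data and sources by the limiting operators $L_\pm$, and glue the results with a partition of unity. The error is exponentially localized, so the correction that it generates decays near the wave as fast as the error does, apart from a multiple of $\bU'$ that defines the phase. Finally, once the correction is known near the wave, it solves a constant-coefficient problem on each side with a known localized source.

This is the cut-off method for exterior flow problems of Iwashita \cite{I} and Kobayashi--Shibata \cite{KS}. Deducing local decay from a continuation of the resolvent is classical in scattering theory \cite{V}. Related far-field/core splittings appear in Avery--Scheel \cite{AS} for fronts, and in Liu--Yu \cite{LY} and Yu \cite{Yu} for shocks. Our perturbation variable is that of \cite{HZ}, and our weight is modeled on those of Liu \cite{L} and \cite{HZ}.

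The obstacle to using the method here is that the nonlinear estimates give only the rate $t^{-1}$ near the wave. This is not integrable, and would cost a logarithm both in the phase and in $L^1$. We overcome it by observing that each nonlinear source is $L_\pm$ applied to a function of the same size. The field that it generates is therefore a time derivative, up to an integrable error. The norm \eqref{signal} records this cancellation and passes through all three steps. We never need to distinguish incoming from outgoing characteristics, so the type of the wave plays no role.

\subsection{Plan of the paper}
Section \ref{s:prelim} describes the endstates, and Section \ref{s:evans} the Evans function. Local decay is proved in Section \ref{s:res}, and the constant-coefficient bounds in Section \ref{s:cc}. Section \ref{s:lin} combines them and proves Theorem \ref{t:lin}. Section \ref{s:nonlin} proves Theorem \ref{t:nonlin}.

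\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Put $N=n+r$. In the moving frame, \eqref{model} reads
\begin{equation}\label{sys}
U_t=BU_{xx}-F(U)_x+G(U),
\end{equation}
with $B=\diag(b,d)$, $F=(f-su,-sz)$, and $G=\phi(u)(qkz,-kz)$. Let $A=dF(\bU)$ and $C=dG(\bU)$, with limits $A_\pm$ and $C_\pm$. Then
\[
LU=BU''-(AU)'+CU,\qquad L\bU'=0,
\]
and the limiting operators $L_\pm$ have symbols $\hat L_\pm(\xi)=-\xi^2B-i\xi A_\pm+C_\pm$.

Constants implied by $\lesssim$ and $\simeq$ depend only on the system and the wave, as does the small constant $c>0$, which may change from line to line.

We use the following standard facts. The operators $L$ and $L_\pm$ generate analytic semigroups on $L^p$, which map $L^1$ into $L^1\cap L^\infty$ for $t>0$. For bounded data and a source $g_0+\partial_xg_1$ with $g_0,g_1$ bounded, the linear Cauchy problem has a unique bounded weak solution on each finite time interval, given by Duhamel's formula. Bounded weak solutions of \eqref{sys} are also unique.

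\subsection{The endstates}
The next lemma contains the structure of \eqref{model} that we shall use.

\begin{lem}\label{l:struct}
\textup{(i)} $\Re\sigma(B)>0$, and $\Re\sigma(\hat L_\pm(\xi))\le-c\xi^2/(1+\xi^2)$ for $\xi\in\RR$.

\textup{(ii)} Zero is a semisimple eigenvalue of $C_\pm$, and any other eigenvalue has negative real part. If $\Pi_\pm$ is the projection onto $\ker C_\pm$ along $\range C_\pm$, then $\Pi_\pm G\equiv0$ near $U_\pm$.

\textup{(iii)} The matrix $A^0_\pm=\Pi_\pm A_\pm|_{\ker C_\pm}$ is diagonalizable, with real nonzero eigenvalues.
\end{lem}

\begin{proof}
The symbols are block triangular, so (i) follows from (A2) and (A3). Near $U_+$ we have $G\equiv0$, so $C_+=0$ and $\Pi_+=I$. By the range condition in (A3), $A_+$ is similar to $\diag(f_u(U_+)-s,-sI)$. At the other end, $C_-(u,z)=\phi(u_-)(qkz,-kz)$ and $\Pi_-(u,z)=(u+qz,0)$. Thus $\Pi_-G\equiv0$ and $A_-^0=f_u(U_-)-s$.
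\end{proof}

We write $\cA=\sigma(A^0_+)\cup\sigma(A_-^0)\subset\RR\setminus\{0\}$ for the set of all characteristic speeds.

\begin{lem}\label{l:block}
Drop the subscript $\pm$. For $\zeta\in\CC$ near $0$ there is an analytic invertible matrix $T(\zeta)$ with
\begin{equation}\label{block}
T^{-1}\hat L(\zeta)T=\diag\Big(\big(-ia\zeta-\zeta^2B_a(\zeta)\big)_{a\in\sigma(A^0)},\ L_*(\zeta)\Big),
\end{equation}
where $\Re\sigma(B_a(0))>0$ and $\Re\sigma(L_*(0))<0$. At $\zeta=0$, the ``slow'' blocks indexed by $a$ correspond to $\ker C$, and the last block, which may be absent, to $\range C$.
\end{lem}

\begin{proof}
Separate the eigenvalues near $0$ from the others by an analytic similarity \cite[Chapter II]{K}. The resulting slow block is $-i\zeta(A^0+O(\zeta))$. Split it again according to the distinct eigenvalues of $A^0$. Since these are semisimple, we get \eqref{block}. The sign conditions follow from Lemma \ref{l:struct}(i) and (ii).
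\end{proof}

\section{The Evans function}\label{s:evans}

\subsection{The eigenvalue equation}
In the variable $W=(U,\,BU'-AU+g_1)$, the resolvent equation $(\lambda-L)U=g_0+\partial_xg_1$ becomes
\begin{equation}\label{ode}
W'=\mA(x,\lambda)W+\mathbf g,\qquad
\mA=\begin{pmatrix}B^{-1}A&B^{-1}\\ \lambda-C&0\end{pmatrix},\qquad
\mathbf g=-\begin{pmatrix}B^{-1}g_1\\ g_0\end{pmatrix}.
\end{equation}
Let $\mA_\pm(\lambda)$ be the limits of $\mA$ at $\pm\infty$.

\begin{lem}\label{l:split}
For $\Re\lambda\ge0$, $\lambda\ne0$, the matrix $\mA_\pm(\lambda)$ is hyperbolic, and its stable projection $\Sigma_\pm(\lambda)$ has rank $N$. This projection extends analytically to a neighborhood of $0$. The only imaginary eigenvalue of $\mA_\pm(0)$ is $0$, and it is semisimple. The stable and unstable subspaces of $\mA_\pm(0)$ lie in the range and the kernel of $\Sigma_\pm(0)$, respectively.
\end{lem}

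\begin{proof}
Drop the subscript. We have $\det(\mu-\mA(\lambda))=\det B^{-1}\det(\hat L(-i\mu)-\lambda)$. By Lemma \ref{l:struct}, an imaginary root $\mu$ with $\Re\lambda\ge0$ forces $\mu=\lambda=0$. The rank is found by letting $\lambda\to+\infty$, when $\mu/\sqrt\lambda$ approaches $\pm\sigma(B^{-1/2})$.

By \eqref{block}, near $\mu=\lambda=0$ the determinant is a nonvanishing multiple of
\[
\prod_a\det\big(\lambda+a\mu-\mu^2B_a(-i\mu)\big).
\]
Hence the eigenvalue $0$ of $\mA(0)$ has algebraic multiplicity $\dim\ker C$. This is also the dimension of $\ker\mA(0)=\{(U,-AU):U\in\ker C\}$, so $0$ is semisimple. The restriction of $\mA(\lambda)$ to the invariant subspace of its small eigenvalues therefore has the form $\lambda M(\lambda)$ with $M$ analytic. These eigenvalues satisfy $\lambda=-a\mu+O(\mu^2)$, so $M(0)$ has the real nonzero eigenvalues $-1/a$.

Now add the stable projection of $M(\lambda)$ to the projection for the remaining stable eigenvalues of $\mA(\lambda)$. The sum is analytic near $0$ and equals $\Sigma(\lambda)$ for small $\lambda>0$, so it is the desired extension.
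\end{proof}

\begin{cor}\label{c:exp}
For some $\eta>0$, $|A-A_\pm|+|C-C_\pm|+|\bU'|\lesssim e^{-2\eta|x|}$ on $\pm x\ge0$.
\end{cor}

\begin{proof}
With $\Upsilon=B\bU'-F(\bU)$, the profile solves $\bU'=B^{-1}(\Upsilon+F(\bU))$, $\Upsilon'=-G(\bU)$. The Jacobian at a rest point is $\mA_\pm(0)$, and $\Pi_\pm\Upsilon$ is conserved nearby. The tangent space to its level set contains $\range\mA_\pm(0)$ and has the same dimension. By Lemma \ref{l:split} the rest point is hyperbolic within that level set, so the convergence is exponential.
\end{proof}

We fix this $\eta$ for the rest of the paper.

\subsection{Construction of the Evans function}
We recall the usual definition \cite{GZ,MaZ,LRTZ}. It uses the conjugation lemma of M\'etivier and Zumbrun, whose short proof we include.

\begin{lem}[\cite{MZ}]\label{l:conj}
For $\lambda$ near any given $\lambda_0$, there are matrices $P_\pm(x,\lambda)$ on $\pm x\ge0$, analytic in $\lambda$ and bounded together with their inverses, such that $W=P_\pm Z$ transforms $W'=\mA W$ into $Z'=\mA_\pm Z$.
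\end{lem}

\begin{proof}
Writing $P_+=I+\Xi$, we must solve $\Xi'-[\mA_+,\Xi]=(\mA-\mA_+)(I+\Xi)$. Choose $\kappa\in(0,2\eta)$ so that no eigenvalue of $[\mA_+(\lambda_0),\cdot\,]$ has real part $-\kappa$. The left side then has a right inverse on $e^{-\kappa x}L^\infty(x_0,\infty)$, analytic in $\lambda$ and bounded independently of $x_0$. For large $x_0$, the contraction principle gives a solution with small sup norm. Continue it to $x=0$ by the linear equation. The other side is symmetric.
\end{proof}

Near a point $\lambda_0$ with $\Re\lambda_0\ge0$, let the columns of $\mathcal V_+(\lambda)$ and $\mathcal V_-(\lambda)$ be analytic bases of $\range\Sigma_+$ and $\ker\Sigma_-$. Set
\[
\cW_\pm(x,\lambda)=P_\pm e^{x\mA_\pm}\mathcal V_\pm,\qquad
\cM(\lambda)=\big(\cW_+(0,\lambda),\cW_-(0,\lambda)\big),\qquad D=\det\cM.
\]
For $\Re\lambda\ge0$, $\lambda\ne0$, the columns of $\cW_\pm$ decay exponentially and span the solutions bounded at $\pm\infty$. By analyticity, their span is independent of all choices near $\lambda=0$ as well. Other choices, including that of $(U,U')$ as phase variable, therefore multiply $D$ by a nonvanishing analytic factor and do not affect \eqref{D}.

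For $\alpha=(\alpha_+,\alpha_-)\in\CC^{2N}$, consider the function equal to $\cW_+\alpha_+$ on $x>0$ and to $-\cW_-\alpha_-$ on $x<0$. Its jump at $x=0$ is $\cM(\lambda)\alpha$. Call its $U$-component $\cE(\lambda)\alpha$. The map $\cE(\lambda)$ is injective, since a solution of $W'=\mA W$ is determined by its $U$-component. The solution corresponding to $\bU'$ decays at both ends, so by Lemma \ref{l:split}
\begin{equation}\label{abar}
\bU'=\cE(0)\bar\alpha\quad\text{for some }\bar\alpha\in\ker\cM(0),\ \bar\alpha\ne0.
\end{equation}

\section{The resolvent and local decay}\label{s:res}

Let $\cX$ be the space of localized sources $g=g_0+\partial_xg_1$, regarded as pairs $(g_0,g_1)$, and let $\cY$ be a space of slowly growing functions, with norms
\[
\|g\|_\cX=\|e^{\eta|x|}g_0\|_{L^\infty}+\|e^{\eta|x|}g_1\|_{L^\infty},\qquad
\|U\|_\cY=\|e^{-\eta|x|}U\|_{L^\infty}.
\]
The operators on $\cX$ constructed below are integral operators, and time integrals with values in $\cX$ or $\cY$ are understood pointwise in $x$.

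\begin{prop}\label{p:res}
Suppose that $D(\lambda)\ne0$ for $\Re\lambda\ge0$, $\lambda\neq0$. Then $\cR(\lambda)=(\lambda-L)^{-1}:\cX\to\cY$ extends meromorphically to a region $\Re\lambda\ge-c(1+|\Im\lambda|)$, with no pole other than $0$. If $\sum_{j\ge1}\lambda^{-j}\cR_j$ is its principal part at $0$, then
\begin{equation}\label{expansion}
e^{tL}=\sum_{j\ge1}\frac{t^{j-1}}{(j-1)!}\cR_j+S(t),\qquad
\|S(t)\|_{\cX\to\cY}\lesssim t^{-1/2}e^{-ct}\quad(t>0).
\end{equation}
\end{prop}

\begin{proof}
\emph{Large $\lambda$.} In a sector $|\arg\lambda|\le\pi/2+c$, the kernel of $(\lambda-B\partial_x^2)^{-1}$ and its derivative have $L^1$ norms $O(|\lambda|^{-1})$ and $O(|\lambda|^{-1/2})$. For large $|\lambda|$ we may thus solve
\[
U=(\lambda-B\partial_x^2)^{-1}\big(g-(AU)'+CU\big)
\]
by a Neumann series in $L^\infty$. This gives $\|\cR(\lambda)g\|_{L^\infty}\lesssim|\lambda|^{-1/2}\|g\|_\cX$.

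\emph{Bounded $\lambda$.} Let $\Re\lambda_0\ge0$. Define $\mathcal G_\pm(x)=e^{x\mA_\pm}\Sigma_\pm$ for $x>0$, and $\mathcal G_\pm(x)=-e^{x\mA_\pm}(I-\Sigma_\pm)$ for $x<0$. By Lemma \ref{l:split}, $|\mathcal G_\pm(x)|\lesssim e^{\eta|x|/2}$ for $\lambda$ in a small disc about $\lambda_0$. Therefore
\[
W^0(x)=P_\pm(x)\int_{\pm y>0}\mathcal G_\pm(x-y)P_\pm(y)^{-1}\mathbf g(y)\,dy,\qquad\pm x>0,
\]
solves \eqref{ode} on each half-line, is analytic in $\lambda$, and is $O(e^{\eta|x|/2}\|g\|_\cX)$. Let $U^0$ be its $U$-component and $J(\lambda)g$ its jump at $x=0$. Removing the jump, we obtain
\begin{equation}\label{resformula}
\cR(\lambda)g=U^0-\cE(\lambda)\cM(\lambda)^{-1}J(\lambda)g.
\end{equation}
Indeed, for $\Re\lambda>0$ the right side is a bounded solution, and there is only one because $D(\lambda)\ne0$. The right side is meromorphic in the disc with values in $\cY$, with poles only at zeros of $D$. These local extensions agree for $\Re\lambda>0$, and so patch together. Finitely many of them, with the sector above, cover a region of the stated form.

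Finally, write $e^{tL}=\frac1{2\pi i}\int e^{\lambda t}\cR(\lambda)\,d\lambda$ and move the contour to the boundary of that region. The residue at $0$ is the sum in \eqref{expansion}. The remaining integral is bounded by a multiple of $e^{-ct}\int_0^\infty e^{-cyt}y^{-1/2}\,dy$.
\end{proof}

\begin{prop}\label{p:pole}
Under the hypothesis of Proposition \ref{p:res}, condition \eqref{D} holds if and only if $\cR_jg\in\CC\bU'$ for all $j$ and all bounded, compactly supported $g$. In that case there is a bounded linear functional $\ell$ on $\cX$ such that
\begin{equation}\label{local}
e^{tL}g=\ell(g)\bU'+S(t)g.
\end{equation}
\end{prop}

\begin{proof}
If $D$ has a simple zero at $0$, then $\ker\cM(0)=\CC\bar\alpha$, and $\cM^{-1}$ has a simple pole whose residue maps into $\ker\cM(0)$. By \eqref{resformula} and \eqref{abar}, the principal part of $\cR(\lambda)g$ is $\lambda^{-1}\ell(g)\bU'$. This proves \eqref{local}, which also shows that $\ell$ is real on real $g$.

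Conversely, suppose that $\cR_jg\in\CC\bU'$ for all such $g$. From $(\lambda-L)\cR(\lambda)g=g$ we get $\cR_{j+1}g=L\cR_jg=0$ for $j\ge1$. Given $w\in\CC^{2N}$, choose $\varphi\in C_c^\infty$ with $(\varphi,B\varphi'-A\varphi)(0)=w$. By uniqueness of bounded solutions, for small $\lambda>0$,
\[
\cR(\lambda)\big(\mathbf 1_{x>0}(\lambda-L)\varphi\big)=\mathbf 1_{x>0}\,\varphi-\cE(\lambda)\cM(\lambda)^{-1}w.
\]
The left side has at most a simple pole at $0$, with residue in $\CC\bU'$. Since $\cE(0)$ is injective, $\cM^{-1}w$ has at most a simple pole, with residue in $\CC\bar\alpha$. So $\cM^{-1}$ has at most a simple pole, with residue of rank at most one, and $1/D=\det\cM^{-1}$ has at most a simple pole.
\end{proof}

\section{Constant-coefficient bounds}\label{s:cc}

\subsection{The kernels}
Let $K_\pm(\cdot,t)$ be the convolution kernel of $e^{tL_\pm}$. Much sharper bounds than the following are known in related settings \cite{LZ}, but we shall not need them.

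\begin{lem}\label{l:kernel}
Drop the subscript $\pm$, and put $\Theta(x,t)=\sum_{a\in\cA}\sqrt t\,(\sqrt t+|x-at|)^{-2}$. Then
\[
|K|\lesssim\Theta,\quad |K_x|+|K(I-\Pi)|\lesssim t^{-1/2}\Theta\quad(t>0),\qquad
|K_t|+|K_{xt}|\lesssim t^{-1/2}\Theta\quad(t\ge1).
\]
Moreover, there are kernels $J_1,J_2=O(e^{-c|x|})$ such that, for bounded $Q$ and $R$,
\begin{equation}\label{potential}
\partial_xQ+(I-\Pi)R=L_\pm(J_1*Q+J_2*R).
\end{equation}
\end{lem}

\begin{proof}
The five kernels have Fourier transforms $e^{t\hat L}m$, with $m=I$, $i\xi$, $I-\Pi$, $\hat L$, $i\xi\hat L$. Put $j=0$ in the first case and $j=1$ in the others. When $j=1$ we have $\Pi m(0)=0$, so the slow rows of $T^{-1}m$ are $O(\zeta)$.

We use two observations. First, if $\Re\sigma(M)>0$, then an inner product in which $M$ is positive shows that
\begin{equation}\label{lyap}
|e^{-\tau M+E}|\le c^{-1}e^{-c\tau+|E|/c}\qquad(\tau\ge0).
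\end{equation}
Second, suppose that a symbol is analytic and $O(t^{-j/2}e^{-c\xi^2t})$ on the discs $|\zeta-\xi|\le\eps t^{-1/2}$, $\xi\in\RR$. By Cauchy's estimates its $l$th derivative is $O(t^{(l-j)/2}e^{-c\xi^2t})$. Using $l=0$ and $l=2$, we see that its inverse transform is
\begin{equation}\label{shape}
O\big(t^{-j/2}\sqrt t\,(\sqrt t+|x|)^{-2}\big).
\end{equation}

For $t\le1$, apply \eqref{lyap} with $M=B$, $\tau=\xi^2t$, and $|E|\lesssim1+|\xi|\sqrt t$. This gives \eqref{shape} for the first three kernels, and $\sqrt t+|x|\simeq\sqrt t+|x-at|$.

For $t\ge1$, take a smooth cut-off supported in $|\xi|\le\eps$ and equal to $1$ for $|\xi|\le\eps/2$. On its support, split the symbol according to \eqref{block}. After removing the factor $e^{-ia\xi t}$ from a slow block, apply \eqref{lyap} with $M=B_a(0)$, $\tau=\xi^2t$, and $|E|\lesssim\eps\xi^2t+1+|\xi|\sqrt t$. For small $\eps$ this gives \eqref{shape} with $x-at$ in place of $x$. The factor $t^{-j/2}$ comes from the vanishing of the slow rows, and derivatives of the cut-off are harmless since $t\ge1$.

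There remain the block $L_*$ and the frequencies $|\xi|\ge\eps/2$. For these, the exponential is $O(e^{-ct(1+\xi^2)})$ on discs $|\zeta-\xi|\le c$. This follows from Lemmas \ref{l:struct}(i) and \ref{l:block} and compactness for bounded $\xi$, and from \eqref{lyap} for large $\xi$. Their contribution is thus $O(e^{-ct}(1+|x|)^{-2})=O(t^{-1/2}\Theta)$.

Finally, $i\xi\hat L(\xi)^{-1}$ and $\hat L(\xi)^{-1}(I-\Pi)$ are rational and vanish at infinity. They have no real poles: at $\xi=0$ this follows from \eqref{block}, because $a\ne0$ and the slow rows of $T^{-1}m$ vanish. By partial fractions, their inverse transforms $J_1,J_2$ are $O(e^{-c|x|})$.
\end{proof}

\subsection{The weights}
For $h>0$ let $\rho_h(x)=h^{1/2}(h+|x|)^{-3/2}$. Then $\int\rho_h=4$, $\Theta\le\sum_a\rho_{\sqrt t}(x-at)$, and
\begin{equation}\label{semigroup}
\rho_h*\rho_{h'}\lesssim\rho_{h+h'}.
\end{equation}
Indeed, for $|x|\le h+h'$ the left side is at most $4/\max(h,h')$. For $|x|>h+h'$, one of the two factors is evaluated at distance at least $|x|/2$ from the origin, where it is $O(\rho_{h+h'}(x))$.

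From now on $h=\sqrt{1+t}$ and $a_*=4\max_\cA|a|$. Define
\[
\theta(x,t)=\sum_{a\in\cA}\rho_h(x-at),\qquad
\psi(x,t)=\sum_{a\in\cA}\frac{\mathbf 1_{|x-at|\le a_*h^2}}{h\,(1+|x-at|)^{1/2}},\qquad
\omega=\theta+\psi,\qquad \Psi=\theta/h.
\]
Solutions will be measured against $\omega$, and sources against $\Psi$.

\begin{lem}\label{l:weights}
For $1\le p\le\infty$, $a\in\cA$, and $a'\in\cA\cup\{0\}$,
\begin{gather}
\|\omega(\cdot,t)\|_{L^p}\lesssim(1+t)^{-\frac12(1-\frac1p)},\qquad
\|\omega(\cdot,t)\|_\cY\lesssim(1+t)^{-1},\qquad
\omega^2+\frac{\omega}{1+t}\lesssim\Psi,\label{w1}\\
\int_0^t\tau^{-1/2}\rho_h\big(x-a(t-\tau)-a'\tau\big)\,d\tau\lesssim t^{1/2}\omega(x,t),\label{w2}\\
\int_0^t(1+\tau^{-1/2})\,\theta(x,\tau)\,d\tau\lesssim\min\{1,(1+t)\,\omega(x,t)\}.\label{w3}
\end{gather}
\end{lem}

\begin{proof}
Write $X=x-at$. The first bound in \eqref{w1} is clear for $p=1$ and $p=\infty$, hence for all $p$. For the second, if $|x|\le ct$ then $|X|\gtrsim t$ because $a\neq0$, and so $\omega\lesssim(1+t)^{-1}$. If $|x|>ct$, the weight $e^{-\eta|x|}$ suffices. For the third, note that $\theta\lesssim1/h$. On its support, the term $\psi_a$ of $\psi$ satisfies
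\[
h^{-2}\psi_a\lesssim\psi_a^2=h^{-2}(1+|X|)^{-1}\lesssim h^{-1}\rho_h(X),
\]
since $(h+|X|)^{3/2}\lesssim h^{3/2}+h|X|$ there.

In \eqref{w2}, the argument of $\rho_h$ is $X+v\tau$ with $v=a-a'$. If $|X|\le h$ or $|v|\tau\le|X|/2$, then $\rho_h(X+v\tau)\lesssim\rho_h(X)$, and such $\tau$ contribute $O(t^{1/2}\theta)$. Other values of $\tau$ occur only if $h<|X|<2|v|t\le a_*t$, which forces $v\ne0$ and $t\gtrsim1$. For these values $\tau^{-1/2}\lesssim|X|^{-1/2}$, while $\int\rho_h(X+v\tau)\,d\tau\le4/|v|$. They contribute $O(|X|^{-1/2})=O(t^{1/2}\psi)$.

In \eqref{w3}, the range $\tau\le1$ contributes $O(1)$. For the rest, put $\tau_0=|x/a|$, $h_0=\sqrt{1+\tau_0}$, and $y=|\tau-\tau_0|$. Then $|x-a\tau|\ge|a|y$ and $|\sqrt{1+\tau}-h_0|\le\sqrt y$, so
\[
\rho_{\sqrt{1+\tau}}(x-a\tau)\lesssim\frac{h_0^{1/2}+y^{1/4}}{(h_0+y)^{3/2}}\le\rho_{h_0}(y)+(1+y)^{-5/4}.
\]
The integral is therefore $O(1)$. If $|x|\le a_*h^2/2$, then $(1+t)\psi\gtrsim1$ and we are done. Otherwise $|x-a\tau|\simeq|x|\gtrsim h$ for all $\tau\le t$, so $\theta(x,\tau)\lesssim\theta(x,t)$, and the integral is $O((1+t)\theta(x,t))$.
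\end{proof}

\subsection{Signals near the wave}
For a function $v(t)$, $t\ge0$, with values in $\cX$, $\cY$, or $\RR$, define
\begin{equation}\label{signal}
[v]=\sup_{t\ge0}\,(1+t)\|v(t)\|+\sup_{t'>t\ge0}(1+t)^{1/2}\Big\|\int_t^{t'}v(\tau)\,d\tau\Big\|.
\end{equation}
This is finite if $\|v(t)\|\lesssim(1+t)^{-3/2}$, and it is preserved, up to a constant, by bounded time-independent linear maps. The next two lemmas show that admissible data and sources produce a signal with finite norm \eqref{signal}, and that such a signal radiates a field of size $\omega$.

\begin{lem}\label{l:in}
Let $|U_0|\le\rho_1$ and $|Q|+|R|\le\Psi$. Then the solution of
\begin{equation}\label{free}
(\partial_t-L_\pm)V_\pm=\partial_xQ+(I-\Pi_\pm)R,\qquad V_\pm(0)=U_0,
\end{equation}
satisfies $|V_\pm|\lesssim\omega$ and $[V_\pm]_\cY\lesssim1$.
\end{lem}

\begin{proof}
Write $V_\pm=V^0+V^1$, where $V^0=K(t)*U_0$. By \eqref{semigroup}, $|V^0|\lesssim\theta$. If $t\ge1$ and $|x|\le ct$, then for each $y$ either $|y|\le ct$ and $\Theta(x-y,t)\lesssim t^{-3/2}$, or $|U_0(y)|\lesssim t^{-3/2}$. Since $U_0$ and $\Theta(\cdot,t)$ are bounded in $L^1$, it follows that $\|V^0(t)\|_\cY\lesssim(1+t)^{-3/2}$.

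Next, since $\sqrt{t-\tau}+\sqrt{1+\tau}\simeq h$, \eqref{semigroup} gives
\begin{equation}\label{conv}
\Theta(\cdot,t-\tau)*\Psi(\cdot,\tau)\lesssim\tau^{-1/2}\sum_{a,a'\in\cA}\rho_h\big(x-a(t-\tau)-a'\tau\big).
\end{equation}
By Duhamel's formula and Lemma \ref{l:kernel}, $|V^1|$ is bounded by the integral of \eqref{conv} against $(t-\tau)^{-1/2}\,d\tau$. Now
\[
\tau^{-1/2}(t-\tau)^{-1/2}\le t^{-1/2}\big(\tau^{-1/2}+(t-\tau)^{-1/2}\big).
\]
Applying \eqref{w2} to the first term, and to the second with $a$ and $a'$ exchanged, we get $|V^1|\lesssim\omega$. In particular, $\|V^1(t)\|_\cY\lesssim(1+t)^{-1}$.

It remains to bound the time integrals of $V^1$. By \eqref{potential} the source equals $L_\pm\tilde Q$, where $|\tilde Q|\lesssim\rho_1*\Psi\lesssim\Psi$. Put $Z(t)=\int_0^te^{(t-\tau)L_\pm}\tilde Q(\tau)\,d\tau$. Then
\[
V^1=L_\pm Z=Z_t-\tilde Q.
\]
By \eqref{conv} and \eqref{w2}, $|Z|\lesssim t^{1/2}\omega$. Hence \eqref{w1} gives $\|Z(t)\|_\cY\lesssim(1+t)^{-1/2}$ and $\|\tilde Q(t)\|_\cY\lesssim(1+t)^{-3/2}$, as required.
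\end{proof}

For localized sources $g\in\cX$, Lemma \ref{l:kernel} and \eqref{semigroup} give
\begin{equation}\label{emit}
|e^{tL_\pm}g|\lesssim(1+t^{-1/2})\,\theta\,\|g\|_\cX\quad(t>0),\qquad
|L_\pm e^{tL_\pm}g|\lesssim t^{-1/2}\theta\,\|g\|_\cX\quad(t\ge1).
\end{equation}

\begin{lem}\label{l:out}
If $[g]_\cX\le1$, then $\big|\int_0^te^{(t-\tau)L_\pm}g(\tau)\,d\tau\big|\lesssim\omega(\cdot,t)$.
\end{lem}

\begin{proof}
For $\tau\ge t/2$, and for all $\tau$ if $t\le2$, we have $\|g(\tau)\|_\cX\lesssim(1+t)^{-1}$. This range contributes $O(\omega)$, by \eqref{emit} and \eqref{w3}. For $t>2$, put $H(\tau)=\int_\tau^{t/2}g$, so that $\|H(\tau)\|_\cX\le(1+\tau)^{-1/2}$. Integration by parts gives
\[
\int_0^{t/2}e^{(t-\tau)L_\pm}g(\tau)\,d\tau=e^{tL_\pm}H(0)-\int_0^{t/2}L_\pm e^{(t-\tau)L_\pm}H(\tau)\,d\tau.
\]
By \eqref{emit}, this is bounded by a multiple of
\[
\theta(x,t)+t^{-1/2}\sum_{a\in\cA}\int_0^{t/2}\tau^{-1/2}\rho_h(x-a(t-\tau))\,d\tau,
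\]
which is $O(\omega)$ by \eqref{w2} with $a'=0$.
\end{proof}

\section{Linearized estimates}\label{s:lin}

\subsection{Basic solution formula}
Assume \eqref{D}. Given $U_0$, $Q$, and $R$, we seek a function $U$ and a scalar $\beta(t)$ such that
\begin{equation}\label{forced}
U_t-LU=\partial_xQ+R+\beta(t)\bU',\qquad U(0)=U_0.
\end{equation}
Fix $x_0\ge1$ so large that $\Pi_\pm G$ vanishes on the ball of radius $1/x_0$ about $\bU(x)$ whenever $\pm x\ge x_0$. We assume that
\begin{equation}\label{adm}
\Pi_\pm R(x,t)=0\qquad\text{for }\pm x\ge x_0.
\end{equation}

Let $\chi_++\chi_-=1$ be a smooth partition of unity with $\chi_\pm=1$ for $\pm x\ge1$, and put
\[
\cK_\pm=L\chi_\pm-\chi_\pm L_\pm,\qquad\cK'_\pm=\chi_\pm L-L_\pm\chi_\pm.
\]
The second-order terms cancel. By Corollary \ref{c:exp}, each of these operators has the form $v\mapsto M_0v+\partial_x(M_1v)$ with $M_0,M_1=O(e^{-2\eta|x|})$, and so is bounded from $\cY$ to $\cX$.

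Let $V_\pm$ solve \eqref{free}, and define in turn
\begin{equation}\label{scheme}
\begin{gathered}
g=\sum_\pm\big(\cK_\pm V_\pm+\chi_\pm\Pi_\pm R\big),\qquad
\beta=-\ell(g),\qquad
Y(t)=\int_0^tS(t-\tau)g(\tau)\,d\tau,\\
U=\chi_+V_++\chi_-V_-+Y.
\end{gathered}
\end{equation}
Direct computation gives $(\partial_t-L)\sum_\pm\chi_\pm V_\pm=\partial_xQ+R-g$. By \eqref{local} we have $S(t)g=e^{tL}(g+\beta\bU')$, so $Y$ is the bounded solution of $(\partial_t-L)Y=g+\beta\bU'$ with zero data. Thus $(U,\beta)$ solves \eqref{forced}, and it depends linearly on $(U_0,Q,R)$. Multiplying the equation for $Y$ by $\chi_\pm$, we also find
\begin{equation}\label{radiate}
\chi_\pm Y(t)=\int_0^te^{(t-\tau)L_\pm}g_\pm(\tau)\,d\tau,\qquad
g_\pm=\chi_\pm(g+\beta\bU')+\cK_\pm'Y.
\end{equation}

\begin{prop}\label{p:lin}
Assume \eqref{D}. If $|U_0|\le\rho_1$, $|Q|+|R|\le\Psi$, and \eqref{adm} holds, then $|U|\lesssim\omega$ and $[\beta]\lesssim1$.
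\end{prop}

\begin{proof}
Lemma \ref{l:in} gives $|V_\pm|\lesssim\omega$ and $[V_\pm]_\cY\lesssim1$. The terms $\chi_\pm\Pi_\pm R$ are supported in $|x|\le x_0$, where $\Psi\lesssim(1+t)^{-3/2}$. Hence $[g]_\cX+[\beta]\lesssim1$.

Extend $g$ by zero for $t<0$, so that $Y=\int_0^\infty S(\tau)g(\cdot-\tau)\,d\tau$. A delay by $\tau$ increases the norm \eqref{signal} by a factor of at most $1+\tau$. By \eqref{expansion},
\[
[Y]_\cY\le[g]_\cX\int_0^\infty(1+\tau)\|S(\tau)\|_{\cX\to\cY}\,d\tau\lesssim1.
\]
Thus $[g_\pm]_\cX\lesssim1$, and Lemma \ref{l:out} applied to \eqref{radiate} gives $|\chi_\pm Y|\lesssim\omega$.
\end{proof}

\subsection{Linearized stability criterion}

\begin{proof}[Proof of Theorem \ref{t:lin}]
\emph{Sufficiency.} By parabolic smoothing we may suppose that $U_0\in L^1\cap L^\infty$, with norm $1$. Use \eqref{scheme} with $Q=R=0$. Lemma \ref{l:kernel} gives $\|V_\pm(t)\|_{L^p}\lesssim(1+t)^{-\frac12(1-\frac1p)}$. Since $\rho_h(x+y)\le(1+|x|)^{3/2}\rho_h(y)$, it also gives
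\[
\|V_\pm(t)\|_\cY\lesssim\int\theta(-y,t)|U_0(y)|\,dy\qquad(t\ge1).
\]
By \eqref{w3}, $\|V_\pm(t)\|_\cY$ is therefore integrable in $t$, as well as $O((1+t)^{-1/2})$. By \eqref{expansion}, these two properties pass to $\|g\|_\cX$, $\|Y\|_\cY$, and $\|g_\pm\|_\cX$. From \eqref{radiate} and \eqref{emit},
\[
|\chi_\pm Y(x,t)|\lesssim\int_0^t(1+\tau^{-1/2})\,\theta(x,\tau)\,\|g_\pm(t-\tau)\|_\cX\,d\tau.
\]
The right side is bounded in $L^1(dx)$. For $t\ge1$ it is also $O(t^{-1/2})$ uniformly in $x$: use \eqref{w3} on $\tau\le t/2$, and $\theta\lesssim t^{-1/2}$ on $\tau\ge t/2$. Hence
\[
U=e^{tL}U_0+\Big(\int_0^t\beta\Big)\bU'
\]
is $O(t^{-\frac12(1-\frac1p)})$ in $L^p$.

\emph{Necessity.} Suppose that the wave is stable. By linearity we may use complex data. A zero $\lambda\ne0$ of $D$ with $\Re\lambda\ge0$ would give an exponentially decaying eigenfunction $\varphi\notin\CC\bU'$, and $e^{\lambda t}\varphi$ would not approach $\CC\bU'$. So Proposition \ref{p:res} applies.

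Let $g$ be bounded with compact support, and let $I$ be a bounded interval. In the quotient $L^p(I)/\CC\bU'$, both $e^{tL}g$ and $S(t)g$ tend to zero. The polynomial in \eqref{expansion}, applied to $g$, must then vanish in this quotient. As $I$ is arbitrary, $\cR_jg\in\CC\bU'$ for all $j$, and \eqref{D} follows from Proposition \ref{p:pole}.
\end{proof}

\section{Nonlinear stability}\label{s:nonlin}

We first prove a pointwise version of Theorem \ref{t:nonlin}.

\begin{prop}\label{p:pw}
Under the assumptions of Theorem \ref{t:nonlin}, the solution $\tilde U$ is global, and there is a Lipschitz function $\delta$ with $\delta(0)=0$ such that
\[
|\tilde U(x+\delta(t),t)-\bU(x)|\lesssim E_0\,\omega(x,t),\qquad[\dot\delta]\lesssim E_0.
\]
\end{prop}

\begin{proof}
Put $U(x,t)=\tilde U(x+\delta(t),t)-\bU(x)$ and $\beta=\dot\delta$. Then $\tilde U$ solves \eqref{sys} if and only if $(U,\beta)$ solves \eqref{forced} with
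\[
Q=\beta U-\big(F(\bU+U)-F(\bU)-AU\big),\qquad R=G(\bU+U)-G(\bU)-CU.
\]
We look for $v=(U,\beta)$ in the Banach space with norm
\[
\|v\|=\|U/\omega\|_{L^\infty}+\|(1+t)\beta\|_{L^\infty}.
\]
If $\|v\|$ is small, then $|U|<1/x_0$, so $R$ satisfies \eqref{adm}. Both $Q$ and $R$ vanish at $v=0$. Since $F$ and $G$ are $C^2$, the last bound in \eqref{w1} gives, for small $v$ and $v'$,
\[
|Q(v)-Q(v')|+|R(v)-R(v')|\lesssim(\|v\|+\|v'\|)\,\|v-v'\|\,\Psi.
\]

Let $\mathcal Tv$ be the pair produced by \eqref{scheme} from $(U_0,Q(v),R(v))$. By linearity and Proposition \ref{p:lin}, there is a constant $C_1$ such that
\[
\|\mathcal Tv\|\le C_1(E_0+\|v\|^2),\qquad
\|\mathcal Tv-\mathcal Tv'\|\le C_1(\|v\|+\|v'\|)\,\|v-v'\|.
\]
For small $E_0$, the map $\mathcal T$ is thus a contraction of the ball $\|v\|\le2C_1E_0$. Let $(U,\beta)$ be its fixed point. Proposition \ref{p:lin} also gives $[\beta]\lesssim E_0$. With $\delta(t)=\int_0^t\beta$, the function $(\bU+U)(x-\delta(t),t)$ is a bounded global solution of \eqref{sys} with data $\bU+U_0$. By uniqueness it is $\tilde U$.
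\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonlin}]
The first estimate in \eqref{rates} follows from Proposition \ref{p:pw} and \eqref{w1}. The bound $[\dot\delta]\lesssim E_0$ states that
\[
|\dot\delta(t)|\lesssim E_0(1+t)^{-1},\qquad|\delta(t')-\delta(t)|\lesssim E_0(1+t)^{-1/2}\quad(t'>t).
\]
This gives the limit $\delta(+\infty)$ and the other two estimates.

To obtain a $C^1$ phase, replace $\delta(t)$ by $\int_t^{t+1}\delta$. The new phase has derivative $O(E_0(1+t)^{-1})$, and differs from the old one by $O(E_0(1+t)^{-1})$. Since $\bU'\in L^1\cap L^\infty$, all three estimates are preserved.
\end{proof}

\begin{rem}
The model entered only through Lemma \ref{l:struct}. The same proof therefore applies to any profile of a $C^2$ system \eqref{sys} with those properties. Taking $G\equiv0$, it covers Lax and undercompressive shocks with constant, strictly parabolic viscosity that satisfy \eqref{D}.
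\end{rem}

\begin{thebibliography}{LRTZ}

\bibitem[AS]{AS} M. Avery and A. Scheel, \emph{Asymptotic stability of critical pulled fronts via resolvent expansions near the essential spectrum}, SIAM J. Math. Anal. 53 (2021), 2206--2242.

\bibitem[GZ]{GZ} R. Gardner and K. Zumbrun, \emph{The gap lemma and geometric criteria for instability of viscous shock profiles}, Comm. Pure Appl. Math. 51 (1998), 797--855.

\bibitem[HZ]{HZ} P. Howard and K. Zumbrun, \emph{Stability of undercompressive shock profiles}, J. Differential Equations 225 (2006), 308--360.

\bibitem[I]{I} H. Iwashita, \emph{$L_q$--$L_r$ estimates for solutions of the nonstationary Stokes equations in an exterior domain and the Navier--Stokes initial value problems in $L_q$ spaces}, Math. Ann. 285 (1989), 265--288.

\bibitem[K]{K} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[KS]{KS} T. Kobayashi and Y. Shibata, \emph{On the Oseen equation in the three dimensional exterior domains}, Math. Ann. 310 (1998), 1--45.

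\bibitem[L]{L} T.-P. Liu, \emph{Pointwise convergence to shock waves for viscous conservation laws}, Comm. Pure Appl. Math. 50 (1997), 1113--1182.

\bibitem[LY]{LY} T.-P. Liu and S.-H. Yu, \emph{Viscous shock wave tracing, local conservation laws, and pointwise estimates}, Bull. Inst. Math. Acad. Sin. (N.S.) 4 (2009), 235--297.

\bibitem[LZ]{LZ} T.-P. Liu and Y. Zeng, \emph{Large time behavior of solutions for general quasilinear hyperbolic-parabolic systems of conservation laws}, Mem. Amer. Math. Soc. 125 (1997), no. 599.

\bibitem[LRTZ]{LRTZ} G. Lyng, M. Raoofi, B. Texier, and K. Zumbrun, \emph{Pointwise Green function bounds and stability of combustion waves}, J. Differential Equations 233 (2007), 654--698. Numbering refers to arXiv:math/0607064.

\bibitem[MaZ]{MaZ} C. Mascia and K. Zumbrun, \emph{Pointwise Green function bounds for shock profiles of systems with real viscosity}, Arch. Ration. Mech. Anal. 169 (2003), 177--263.

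\bibitem[MZ]{MZ} G. M\'etivier and K. Zumbrun, \emph{Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems}, Mem. Amer. Math. Soc. 175 (2005), no. 826.

\bibitem[TZ]{TZ} B. Texier and K. Zumbrun, \emph{Transition to longitudinal instability of detonation waves is generically associated with Hopf bifurcation to time-periodic galloping solutions}, Comm. Math. Phys. 302 (2011), 1--51.

\bibitem[V]{V} B. R. Vainberg, \emph{On the short wave asymptotic behaviour of solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions of non-stationary problems}, Russian Math. Surveys 30 (1975), no. 2, 1--58.

\bibitem[YZ]{YZ} Z. Yang and K. Zumbrun, \emph{Orbital stability of undercompressive viscous shock waves under $L^1\cap H^4$ perturbation}, arXiv:2501.18789.

\bibitem[Yu]{Yu} S.-H. Yu, \emph{Nonlinear wave propagations over a Boltzmann shock profile}, J. Amer. Math. Soc. 23 (2010), 1041--1118.

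\bibitem[Z]{Z} K. Zumbrun, \emph{Instantaneous shock location and one-dimensional nonlinear stability of viscous shock waves}, arXiv:0909.2422.

\bibitem[ZH]{ZH} K. Zumbrun and P. Howard, \emph{Pointwise semigroup methods and stability of viscous shock waves}, Indiana Univ. Math. J. 47 (1998), 741--871.

\end{thebibliography}

\end{document}
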